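\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\gC}{\Gamma}
\newcommand{\gc}{\gamma}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Deformations of $F_n$ via the Peter--Weyl theorem]{Deformations of $F_n$ in compact Lie groups via the Peter--Weyl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gelander's theorem that the generating $n$--tuples of an $(n-1)$--generated dense subgroup of a connected compact Lie group $G$ are dense in $G^n$. It treats all $G$ at once and uses no structure theory. We also recover the solutions of Goldman's ergodicity conjecture and of the Margulis--Soifer conjecture.
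\end{abstract}

Let $G$ be a connected compact Lie group. T.~Gelander \cite{G08} proved that for $n\ge 3$, any $n$--tuple in $G$ can be approximated by generating tuples of any prescribed $(n-1)$--generated dense subgroup. In the same paper he settled a conjecture of Margulis and Soifer, that the tuples generating a group which is not virtually free are dense when $G$ is non-abelian, and a conjecture of Goldman \cite{Goldman}, that $\Out(F_n)$ is ergodic on $\Hom(F_n,G)/G$ for $n\ge3$.

The approximation is obtained by moving one coordinate at a time, and the difficulty is to ensure that the remaining coordinates always generate a dense subgroup. In \cite{G08} this is done for semisimple $G$ with Burnside's and Selberg's lemmas, the Zariski topology and the openness of the set of topologically generating pairs, and a second argument handles the center. The later proofs in \cite{GM} and \cite{G24} concern simple and semisimple groups, and rest on similar structural input. The purpose of this note is to show that all of this input can be replaced by the remark that a certain determinant is an analytic function. The complete proof of the main theorem is \S\ref{sec:proof}. In \S\ref{sec:erg} and \S\ref{sec:two} we treat the two conjectures, following the strategy of \cite{G08}.

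\section{The case $n\ge 3$}

Throughout, $G$ is a connected compact Lie group, and ``almost every'' refers to Haar measure. A group is \emph{$k$--generated} if $k$ or fewer elements suffice to generate it. We identify $\Hom(F_n,G)$ with $G^n$.

\begin{thm}[{\cite[Theorem 1.1]{G08}}]\label{thm:main}
Let $n\ge3$ and let $\gC$ be an $(n-1)$--generated dense subgroup of $G$. Then
$$
 \{(t_1,\ldots,t_n)\in G^n:\ \langle t_1,\ldots,t_n\rangle=\gC\}
$$
is dense in $G^n$.
\end{thm}

We use two textbook facts.

\begin{enumerate}
\item[(a)] (Peter--Weyl, see \cite{BtD}.) Up to equivalence, $G$ has countably many continuous irreducible unitary representations. They are finite dimensional, and their matrix coefficients span a dense subspace of $C(G)$. Like all continuous homomorphisms of Lie groups, they are real analytic.
\item[(b)] A real analytic function on a connected analytic manifold is either identically zero or non-zero almost everywhere (see \cite{Mityagin}).
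\end{enumerate}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lem}\label{lem:generic}
Suppose that $\langle\gc_1,\ldots,\gc_m\rangle$ is dense in $G$, and let $0\le k\le m$. Then $\langle g_1,\ldots,g_k,\gc_{k+1},\ldots,\gc_m\rangle$ is dense in $G$ for almost every $(g_1,\ldots,g_k)\in G^k$.
\end{lem}

\begin{proof}
For a finite dimensional unitary representation $\rho$ of $G$ and $x\in G^m$, put
$$
 D_\rho(x)=\det\sum_{j=1}^m(\rho(x_j)-1)^*(\rho(x_j)-1).
$$
The quadratic form of this matrix is $v\mapsto\sum_j\|\rho(x_j)v-v\|^2$, so $D_\rho(x)=0$ exactly when the $\rho(x_j)$ have a common non-zero fixed vector.

Let $\rho$ be irreducible and non-trivial. A vector fixed by all the $\gc_j$ is fixed by $G$, and so is zero. Hence the analytic function
$$
 (g_1,\ldots,g_k)\mapsto D_\rho(g_1,\ldots,g_k,\gc_{k+1},\ldots,\gc_m)
$$
is non-zero at $(\gc_1,\ldots,\gc_k)$, and by (b) it is non-zero almost everywhere. There are countably many $\rho$. Thus for almost every $(g_1,\ldots,g_k)$, the closure $H$ of $\langle g_1,\ldots,g_k,\gc_{k+1},\ldots,\gc_m\rangle$ fixes no non-zero vector in any of them.

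For such an $H$, the Haar probability measures satisfy
$$
 \int_H\rho(h)\,dh=0=\int_G\rho(g)\,dg
$$
for every non-trivial irreducible $\rho$, since these integrals are the projections onto the $H$--fixed and the $G$--fixed vectors. By (a) the two measures coincide, and so $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\subset G^n$ be the closure of the set of generating $n$--tuples of $\gC$. Multiplying one coordinate on the left by a fixed word in the others (a Nielsen transformation) is continuous and does not change the subgroup generated, so it preserves $X$. Since $X$ is closed, this gives:

\begin{itemize}
\item[$(*)$] If $x\in X$ and $\langle x_j:j\ne i\rangle$ is dense in $G$, then $x$ stays in $X$ when $x_i$ is replaced by any element of $G$.
\end{itemize}

Write $\gC=\langle\gc_1,\ldots,\gc_{n-1}\rangle$. By Lemma \ref{lem:generic}, for almost every $(g_1,\ldots,g_n)\in G^n$ all the groups
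$$
 \gC_i=\langle g_1,\ldots,g_{i-1},\gc_i,\ldots,\gc_{n-1}\rangle,\qquad i=1,\ldots,n,
$$
are dense. Fix such a tuple and consider the chain
\begin{multline*}
 (1,\gc_1,\gc_2,\ldots,\gc_{n-1})\to(g_1,\gc_1,\gc_2,\ldots,\gc_{n-1})\\
 \to(g_1,g_2,\gc_2,\ldots,\gc_{n-1})\to\cdots\to(g_1,\ldots,g_n).
\end{multline*}
It starts in $X$. The $i$'th step changes only the $i$'th coordinate, while the other coordinates generate $\gC_i$. By $(*)$ the chain ends in $X$. So the closed set $X$ has full measure, and therefore $X=G^n$.
\end{proof}

\begin{rems}
(1) The use of Nielsen transformations is from \cite{G08}, and chains of the above kind appear in the work of Gelander and Minsky \cite[\S4]{GM}, under the name of linking. For semisimple $G$, Lemma \ref{lem:generic} can be deduced from \cite[\S1.1]{G08} (see \cite[\S2]{G24}) and is close to a theorem of Field \cite{Field}. Its last step is Weyl's equidistribution criterion. The idea of testing generation in linear representations, so as to pass from one generating tuple to a generic one, is familiar for algebraic groups, cf.\ \cite{Gerhardt,BGG}. Our contribution is the observation that fixed vectors in \emph{all} irreducible representations give a test which is sufficient by itself, for every $G$. One then needs no control of torsion, no openness statement and no separate treatment of the center. Even the existence of a topologically generating pair is not used.

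(2) The chain may start at $(\gc_0,\gc_1,\ldots,\gc_{n-1})$ for any $\gc_0\in G$, with $X$ the closure of the $\Aut(F_n)$--orbit of that point. So this orbit is dense whenever $\langle\gc_1,\ldots,\gc_{n-1}\rangle$ is dense. This is the minimality theorem for redundant representations \cite[\S2]{G24}, without the assumption of semisimplicity. For $n$ large in terms of $G$, all orbit closures have been determined by Cantat, Dupont and Martin-Baillon \cite{CDM}.

(3) Let $K$ be any connected compact Hausdorff group. Every non-empty open subset of $K^n$ contains the preimage of a non-empty open subset of $G^n$, for some Lie quotient $G$ of $K$. Since $K^n\to G^n$ is $\Aut(F_n)$--equivariant, the density of orbits in (2), and with it Theorem \ref{thm:main}, holds for $K$ as well.
\end{rems}

\subsection{The ergodicity of $\Aut(F_n)$ on $G^n$}\label{sec:erg}

Lemma \ref{lem:generic} also gives a quick proof of the following classical fact, which goes back to Auerbach \cite{Auerbach} and Schreier--Ulam \cite{SU}. We write $\fg$ for the Lie algebra of $G$.

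\begin{lem}\label{lem:pairs}
Almost every pair in $G$ generates a dense subgroup.
\end{lem}

\begin{proof}
By Lemma \ref{lem:generic} with $k=m=2$, it is enough to find one such pair. Let $a$ generate a dense subgroup of a maximal torus $T$, with Lie algebra $\ft$. The complex root spaces are one dimensional and carry distinct characters of $T$, so only finitely many $\Ad(T)$--invariant subspaces of $\fg$ contain $\ft$. None of them, except $\fg$, is $\Ad(G)$--invariant, because the conjugates of $\ft$ cover $\fg$. The stabilizers of the proper ones thus form a finite family of proper closed subgroups, each of measure zero. Choose $b$ outside their union. The Lie algebra of $\overline{\langle a,b\rangle}$ contains $\ft$ and is invariant under $\Ad(T)$ and $\Ad(b)$, so it equals $\fg$.
\end{proof}

\begin{thm}[\cite{G08}]\label{thm:erg}
For $n\ge3$, the actions of $\Aut(F_n)$ on $\Hom(F_n,G)$ and of $\Out(F_n)$ on $\Hom(F_n,G)/G$ are ergodic, and even weakly mixing.
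\end{thm}

\begin{proof}
We argue as in \cite{G08}. Let $f\in L^2(G^n)$ be invariant, and fix $i$. There are countably many Nielsen transformations, so for almost every $(x_j)_{j\ne i}$ the element $x_i\mapsto f(x)$ of $L^2(G)$ is fixed by left translations from $\langle x_j:j\ne i\rangle$. This group is almost surely dense, by Lemma \ref{lem:pairs} and since $n-1\ge 2$. As translation is continuous on $L^2(G)$, the function $x_i\mapsto f(x)$ is then essentially constant. Hence $P_if=f$, where $P_i$ denotes averaging over the $i$'th coordinate, and $f=P_1\cdots P_nf$ is constant.

Applied to $G\times G$, this shows that the diagonal action on $G^n\times G^n$ is ergodic, which is weak mixing. Both properties pass to the quotient by conjugation.
\end{proof}

\section{The case $n=2$}\label{sec:two}

For completeness we include the remaining case of the Margulis--Soifer conjecture. The method is that of \cite[\S2]{G08}, where the use of property (FA) through Serre's criterion is credited to Y.~de Cornulier. We only shorten the details.

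A group has \emph{property (FA)} if each of its actions on a tree, without inversions, fixes a vertex. This property holds for finite groups and passes to quotients and extensions. By Serre's criterion, it holds for $\langle a,b\rangle$ whenever $a$, $b$ and $ab$ have finite order \cite[I.6]{Serre}. An infinite finitely generated virtually free group does not have (FA), since it acts on a tree with finite stabilizers \cite{KPS}.

\begin{thm}[{\cite[Theorem 2.1]{G08}}]\label{thm:two}
If $G$ is semisimple, the pairs which generate a dense subgroup with property (FA) are dense in $G^2$.
\end{thm}

Fix an $\Ad(G)$--invariant inner product on $\fg$. We need the following known lemma (cf.\ \cite{Field}, \cite[Lemma 1.4]{G08}). The use of Jordan's theorem in its proof is as in \cite[\S4]{G24}.

\begin{lem}\label{lem:open}
If $G$ is semisimple, the set $U$ of pairs generating a dense subgroup is open in $G^2$.
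\end{lem}

\begin{proof}
Jordan's theorem \cite[\S36]{CR} says that a finite subgroup of $\mathrm{GL}_d(\mathbb{C})$ has an abelian normal subgroup of index bounded in terms of $d$. So there is $r\ge 1$ such that $r$'th powers commute in every finite linear group of degree at most $\dim\fg$.

Let $(a,b)\in U$. The group $G$ acts on each of the finitely many simple ideals $\fs$ of $\fg$ through a non-abelian group, and every element of $G$ is an $r$'th power. By density, for each $\fs$ there are two words in $a,b$ whose $r$'th powers do not commute on $\fs$. This is an open condition on $(a,b)$. Let $\rho$ be the representation of $G$ on the orthogonal complement of the $G$--fixed vectors in $\End(\fg)$. Then $D_\rho(a,b)\ne0$, and this is also an open condition.

Suppose that $(a',b')$ satisfies all these conditions, and let $H=\overline{\langle a',b'\rangle}$, with Lie algebra $\fh$. The orthogonal projection onto $\fh$ is an $H$--fixed vector of $\End(\fg)$. It is $G$--fixed since $D_\rho(a',b')\ne0$, so $\fh$ is an ideal. If $\fh\ne\fg$, then $\fh$ centralizes some simple ideal $\fs$, and $H$ acts on $\fs$ through a finite group. This contradicts the choice of $r$. Hence $H=G$.
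\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The set $U$ is open and dense by Lemmas \ref{lem:open} and \ref{lem:pairs}. Torsion elements are dense in every torus, hence in $G$. So it suffices to approximate a pair $(a,b)\in U$ of torsion elements. Consider
$$
 \varphi(g,h)=(gag^{-1})(hbh^{-1}).
$$
The differential of $a^{-1}\varphi\, b^{-1}$ at $(1,1)$ is
$$
 (Y,Z)\mapsto(\Ad(a^{-1})-1)Y+(1-\Ad(b))Z.
$$
A vector orthogonal to its image is fixed by $\Ad(a)$ and $\Ad(b)$, hence by $\Ad(G)$, hence is zero. So $\varphi$ is a submersion at $(1,1)$, and $\varphi(g,h)$ is torsion for some $(g,h)$ arbitrarily close to $(1,1)$. The pair $(gag^{-1},hbh^{-1})$ is then close to $(a,b)$, lies in $U$, and satisfies Serre's criterion.
\end{proof}

The conjecture of Margulis and Soifer now follows for all $n\ge2$.

\begin{cor}
If $G$ is non-abelian and $n\ge2$, the $n$--tuples which generate an infinite group with property (FA) are dense in $G^n$. No such group is virtually free.
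\end{cor}

\begin{proof}
Write $G$ as the quotient of $S\times A$ by a finite subgroup, where $S$ is non-trivial, connected, compact and semisimple, and $A$ is a torus. Lift a given tuple to $S\times A$. Slightly deform its $S$--components so that they generate a dense subgroup $\Lambda\le S$ with (FA). This is possible by Theorem \ref{thm:two} when $n=2$, and by Theorem \ref{thm:main}, applied to a group provided by Theorem \ref{thm:two}, when $n\ge3$. Slightly deform the $A$--components to torsion elements. The new tuple generates a group which maps onto $\Lambda$ with finite kernel. This group is infinite and has (FA), and the same holds for its image in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auerbach} H. Auerbach, Sur les groupes lin\'eaires born\'es (III), Studia Math. 5 (1934), 43--49.

\bibitem{BtD} T. Br\"ocker, T. tom Dieck, Representations of Compact Lie Groups, Graduate Texts in Math. 98, Springer, 1985.

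\bibitem{BGG} T.C. Burness, S. Gerhardt, R.M. Guralnick, Topological generation of simple algebraic groups, arXiv:2108.06592.

\bibitem{CDM} S. Cantat, C. Dupont, F. Martin-Baillon, Rigidity of the dynamics of $\Aut(F_n)$ on representations into a compact group, arXiv:2603.09456.

\bibitem{CR} C.W. Curtis, I. Reiner, Representation Theory of Finite Groups and Associative Algebras, Interscience, 1962.

\bibitem{Field} M. Field, Generating sets for compact semisimple Lie groups, Proc. Amer. Math. Soc. 127 (1999), 3361--3365.

\bibitem{G08} T. Gelander, On deformations of $F_n$ in compact Lie groups, Israel J. Math. 167 (2008), 15--26; arXiv:math/0611830.

\bibitem{G24} T. Gelander, $\Aut(F_n)$ actions on representation spaces, J. Algebra 656 (2024), 206--225; arXiv:2212.11857.

\bibitem{GM} T. Gelander, Y. Minsky, The dynamics of $\Aut(F_n)$ on redundant representations, Groups Geom. Dyn. 7 (2013), 557--576; arXiv:1104.4774.

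\bibitem{Gerhardt} S. Gerhardt, Topological generation of special linear groups, arXiv:1801.10065.

\bibitem{Goldman} W.M. Goldman, An ergodic action of the outer automorphism group of a free group, Geom. Funct. Anal. 17 (2007), 793--805.

\bibitem{KPS} A. Karrass, A. Pietrowski, D. Solitar, Finite and infinite cyclic extensions of free groups, J. Austral. Math. Soc. 16 (1973), 458--466.

\bibitem{Mityagin} B.S. Mityagin, The zero set of a real analytic function, Math. Notes 107 (2020), 529--530.

\bibitem{SU} J. Schreier, S. Ulam, Sur le nombre des g\'en\'erateurs d'un groupe topologique compact et connexe, Fund. Math. 24 (1935), 302--304.

\bibitem{Serre} J.-P. Serre, Trees, Springer, 1980.

\end{thebibliography}

\end{document}
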